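\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\meas}{\operatorname{meas}}

\title[The Gonek--Hejhal Conjecture and Clusters of Zeros]{On the Gonek--Hejhal Conjecture \\ and Clusters of Zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonek and Hejhal conjectured that $\sum_{0<\g\leq T}|\zeta'(\rho)|^{2k}$ has order $T(\log T)^{(k+1)^2}$ for every real $k$. Assuming only the Riemann hypothesis, we prove this for every real $k$ once the zeros lying in clusters are discarded. We keep a zero when, for each $n\leq\log\g$, its $n$th nearest neighbour is at distance at least $\delta n/\log\g$. For small $\delta$ this retains more than $65\%$ of the zeros. When $k>-\frac12$ a condition on the nearest neighbour suffices, which turns the bound $T^{1+\varepsilon}$ of Bui, Florea and Milinovich into the exact order. We also show that on the retained zeros $\log(|\zeta'(\rho)|/\log T)$ obeys a local Gaussian law, up to constants, in both tails of the large deviation range.
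\end{abstract}

\maketitle

\section{Introduction}

The values of $\zeta'(s)$ at the nontrivial zeros $\rho=\frac12+i\g$ govern the explicit formula for $M(x)=\sum_{n\leq x}\mu(n)$, and this is one of the main reasons for studying their distribution. Their typical size was found by Hejhal~\cite{H}, who proved a discrete form of Selberg's central limit theorem:
\[
\frac{1}{N(T)}\#\bigg\{0<\g\leq T:\frac{\log(|\zeta'(\rho)|/\log T)}{\sqrt{\frac12\log\log T}}\in[a,b]\bigg\}\to\frac{1}{\sqrt{2\pi}}\int_a^b e^{-x^2/2}\,dx .
\]
Here $N(T)\sim\frac{T}{2\pi}\log T$ counts the zeros with $0<\g\leq T$. A second proof, with a rate of convergence, was given by \c{C}i\c{c}ek~\cite{Cicek}. Both assume the Riemann hypothesis (RH), the simplicity of the zeros, and a spacing hypothesis $\mathscr H_\alpha$. The last says that the gaps shorter than $\varepsilon/\log T$ have upper density $O(\varepsilon^\alpha)$.

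Applications to $M(x)$ depend on the rare zeros at which $\zeta'(\rho)$ is much smaller than usual. Gonek~\cite{G89} and Hejhal~\cite{H} conjectured that
\begin{equation}\label{GH}
\sum_{0<\g\leq T}|\zeta'(\rho)|^{2k}\asymp T(\log T)^{(k+1)^2}
\end{equation}
for every real $k$. For positive $k$ this is well understood on RH. Gonek~\cite{G84} found an asymptotic formula when $k=1$, sharp upper bounds are due to Kirila~\cite{Kirila}, and sharp lower bounds to Milinovich and Ng~\cite{MN} and Gao~\cite{Gao}.

For negative $k$, lower bounds of the order \eqref{GH} were proved by Heap, Li and Zhao~\cite{HLZ} and by Gao and Zhao~\cite{GZ}, assuming RH and simple zeros. Upper bounds are much harder. Any upper bound for the full sum implies that every zero is simple. Moreover, the model of Hughes, Keating and O'Connell~\cite{HKO} indicates that close pairs of zeros make \eqref{GH} false for $k\leq-\frac32$. Bui, Florea and Milinovich~\cite{BFM} therefore restricted the sum to zeros at distance $\gg1/\log T$ from all the others. On RH they bounded it by $T^{1+\varepsilon}$ for $-\frac12<k<0$, and by $T^{|k|+1/2+\varepsilon}$ for $k\leq-\frac12$. The related problem of small values of $\zeta(s)$ near the critical line is studied in \cite{BF} and \cite{BFH}.

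The purpose of this paper is to show that clustering of zeros is the only obstruction to \eqref{GH}, whatever the value of $k$. Given an ordinate $\g>0$, let
\[
d_1(\g)\leq d_2(\g)\leq d_3(\g)\leq\cdots
\]
be the numbers $|\g'-\g|\log\g$, where $\g'$ runs over the other ordinates with multiplicity. Thus $d_1(\g)=0$ exactly when $\rho$ is a multiple zero, and $d_n(\g)$ is usually about $\pi n$. For $\delta>0$ and $0\leq\theta\leq1$ put
\[
\G(\delta,\theta)=\big\{\g>0:\ d_n(\g)\geq\delta n^\theta\ \text{ for all }1\leq n\leq\log\g\big\}.
\]

\begin{thm}\label{thm:moments}
Assume RH. There is an absolute constant $\delta_0>0$ such that the following holds. Let $0<\delta\leq\delta_0$ and $0\leq\theta\leq1$, and let $k$ be a real number with $2k(1-\theta)>-1$. Then for sufficiently large $T$,
\[
\sum_{\substack{0<\g\leq T\\ \g\in\G(\delta,\theta)}}|\zeta'(\rho)|^{2k}\asymp T(\log T)^{(k+1)^2}.
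\]
In particular, when $\theta=1$ this holds for every real $k$.
\end{thm}

The case $\theta=0$ is the family of \cite{BFM}, for which we obtain the exact order whenever $k>-\frac12$. Any $\theta>\frac12$ admits $k=-1$, the exponent most relevant to $M(x)$. To our knowledge these are the first sharp upper bounds for negative moments over a positive proportion of the zeros selected by their spacing. The lower bounds do not follow from those for the full sum, since that sum might be carried by the discarded zeros.

Even the smallest of our families is large. We show in Proposition~\ref{prop:density} that $\G(\delta,1)$ has lower density greater than $13/20$ when $\delta$ is small. Under $\mathscr H_\alpha$ its lower density tends to $1$ as $\delta\to0$. On this family the Gaussian law persists, up to constants, in intervals of bounded length and far into both tails.

\begin{thm}\label{thm:local}
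Assume RH, and let $0<\delta\leq\delta_0$ and $B\geq1$. There is a constant $C=C(B)$ such that, for sufficiently large $T$ and uniformly for $|V|\leq B\log\log T$,
\[
\#\bigg\{\g\in\G(\delta,1)\cap(T,2T]:\Big|\log\frac{|\zeta'(\rho)|}{\log T}-V\Big|\leq C\bigg\}
\asymp\frac{N(T)}{\sqrt{\log\log T}}\exp\Big(-\frac{V^2}{\log\log T}\Big).
\]
\end{thm}

For the upper tail no zeros have to be discarded.

\begin{cor}\label{cor:tail}
Assume RH and let $B\geq 1$. For sufficiently large $T$ and uniformly for $0\leq V\leq B\log\log T$,
\[
\#\Big\{T<\g\leq2T:|\zeta'(\rho)|\geq e^V\log T\Big\}\asymp N(T)\int_{V/\sqrt{\frac12\log\log T}}^\infty e^{-x^2/2}\,dx .
\]
\end{cor}

We can also keep every simple zero and describe the effect of its neighbours explicitly. Define
\[
W(\g)=\prod_{n\leq\log\g}\min\Big\{1,\frac{2d_n(\g)}{n}\Big\}.
\]
This depends only on the spacing of the zeros near $\g$.

\begin{thm}\label{thm:W}
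Assume RH. For every real $k$ and sufficiently large $T$,
\[
\sum_{\substack{0<\g\leq T\\ \rho\ \mathrm{simple}}}\bigg(\frac{|\zeta'(\rho)|}{W(\g)}\bigg)^{2k}\asymp T(\log T)^{(k+1)^2}.
\]
\end{thm}

Consequently, bounds for the full negative moments follow from information on spacings alone.

\begin{cor}\label{cor:full}
Assume RH and that all zeros are simple. Suppose that $\sum_{0<\g\leq T}W(\g)^{-b}\ll N(T)$ for some $b>0$. Then for $0<k<b/2$,
\[
\sum_{0<\g\leq T}|\zeta'(\rho)|^{-2k}\ll T(\log T)^{(1-k)^2+2k^3/(b-2k)} .
\]
In particular, if $b>2$ then $\sum_\rho|\rho\zeta'(\rho)|^{-2}$ converges.
\end{cor}

Random matrix heuristics suggest that the hypothesis of this corollary holds for every $b<3$.

We should be clear about what is assumed and what is left open. A proof of RH was announced in November 2026 (see \cite{Banks}), but we keep it as a stated hypothesis. Our three theorems need nothing else. We do not prove \eqref{GH} for the full sum when $k<0$. Nor do we remove the spacing hypothesis from Hejhal's theorem, which would require showing that almost all zeros are simple.

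The main point of the proof is a two-sided form of the approximate formula for $\log|\zeta'(\rho)|$ in \cite{Cicek}. If the sum over primes is cut off at $T^{1/\ell}$, then on a large set the nearby zeros contribute $\log W(\g)+O(\ell)$, with the same factor $W(\g)$ for every $\ell$. The set where this fails has relative measure $\ell^{-c\ell}$, so the error is harmless in moments of either sign. The separation of primes from zeros is in the spirit of the hybrid product of \cite{BGM}.

We split the primes into ranges and truncate exponentials as in Soundararajan~\cite{Sound}, Harper~\cite{Harper} and Radziwi\l\l\ and Soundararajan~\cite{RS}. Large deviation estimates of the precision of Corollary~\ref{cor:tail} are known for $|\zeta(\frac12+it)|$; see \cite{AB}, \cite{ABR} and \cite{AC}. For the lower bounds we carry out Montgomery's argument for simple zeros~\cite{Montgomery} under a weight that prescribes the size of the sum over primes. Weights and pair correlation were combined for a different purpose by Inoue~\cite{Inoue}.

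There are five further sections. Section~\ref{sec:approx} contains the approximate formulas. In Section~\ref{sec:lemmas} we introduce a random model and the weight just mentioned, and in Section~\ref{sec:moments} we estimate moments against this weight. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}.

From now on RH is assumed, $T$ is sufficiently large, and
\[
L=\log T,\qquad \Psi=\log\log T,\qquad T/2\leq t\leq3T .
\]
The letter $p$ always denotes a prime, and zeros are counted with multiplicity. Implied constants are absolute in Section~\ref{sec:approx}. Later they may depend on fixed parameters such as $k$, $B$, $K$, $\delta$, $\theta$ and $\eta$.

\section{Approximate Formulas}\label{sec:approx}

For $X\geq2$, a \emph{prime sum of length $X$} is a function
\[
A(t)=\Re\sum_{p\leq X}\frac{c_p}{p^{1/2+it}}\qquad\text{with}\quad|c_p|\leq\frac{\log p}{\log X}.
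\]
By Mertens' theorem we always have $\sum_p|c_p|^2/p\ll1$.

\begin{lem}\label{lem:approx}
Let $16\leq X\leq T$ and $\ell=L/\log X$. There are prime sums $A_1,A_2,A_3$ of length $X$ such that, for every simple zero $\rho$ with $|\g-t|\leq1/\log X$,
\begin{align*}
\log\frac{|\zeta'(\rho)|}{L}=\Re\sum_{p\leq X}\Big(\frac1{p^{1/2+it}}+\frac1{2p^{1+2it}}\Big)&+\sum_{0<|\g'-\g|\leq1/\log X}\log\big(|\g'-\g|\log X\big)\\
&+O\big(\ell+|A_1(t)|+|A_2(t)|+|A_3(t)|\big).
\end{align*}
\end{lem}

\begin{proof}
Put $x=\sqrt X$, $\Delta=1/\log x$ and $s_1=\frac12+\Delta+it$. Let $\Lambda_x(n)$ be $\Lambda(n)$ for $n\leq x$, $\Lambda(n)\log(x^2/n)/\log x$ for $x<n\leq x^2$, and $0$ for $n>x^2$. Write $E=|\sum_n\Lambda_x(n)n^{-s_1}|+L$. Selberg's formula (see \cite[\S14.21]{T}) gives
\[
\frac{\zeta'}{\zeta}(\sigma+it)=-\sum_n\frac{\Lambda_x(n)}{n^{\sigma+it}}+O\big(x^{1/2-\sigma}E\big)\quad\text{for }\sigma\geq\tfrac12+\Delta,
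\qquad
\sum_{\rho'}\frac{\Delta}{|s_1-\rho'|^2}\ll E .
\]
Let $A_1$ and $A_2$ be the real and imaginary parts of $(\log X)^{-1}\sum_p\Lambda_x(p)p^{-s_1}$. Higher prime powers contribute $O(\log X)$ to $E$, so $\Delta E\ll\ell+|A_1(t)|+|A_2(t)|$.

For a prime power $n$, the weight $\omega(n)=n^{-\Delta}\Lambda_x(n)/\Lambda(n)$ satisfies $0\leq1-\omega(n)\leq4\log n/\log X$. Let $A_3$ have coefficients $(1-\omega(p))/4$. Integrating over $\sigma$, and using Mertens' theorem for the squares of primes, we find that
\begin{equation}\label{logzeta}
\log|\zeta(s_1)|=\Re\sum_{p\leq X}\Big(\frac1{p^{1/2+it}}+\frac1{2p^{1+2it}}\Big)-4A_3(t)+O(\Delta E).
\end{equation}

We now pass from $s_1$ to $\rho$. The Hadamard product of $\xi(s)$ gives
\[
\frac{\xi'(\rho)}{\xi(s_1)}=\frac{e}{s_1-\rho}\exp\Big((\rho-s_1)\frac{\xi'}{\xi}(s_1)\Big)\prod_{\rho'\neq\rho}(1+w_{\rho'})e^{-w_{\rho'}},
\qquad w_{\rho'}=\frac{\rho-s_1}{s_1-\rho'} .
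\]
Since $\Delta\leq|\rho-s_1|\leq2\Delta$, we have $|w_{\rho'}|\leq2$ and $\sum|w_{\rho'}|^2\ll\Delta E$. The argument of the exponential is also $O(\Delta E)$.

Note that $|1+w_{\rho'}|=|\g-\g'|/|s_1-\rho'|$. If $|\g'-\g|>\Delta/2$ this is at least $1/5$, and so $\log|1+w_{\rho'}|-\Re w_{\rho'}\ll|w_{\rho'}|^2$. If $|\g'-\g|\leq\Delta/2$, then $\Delta\leq|s_1-\rho'|\leq2\Delta$ and $|w_{\rho'}|\geq\frac12$, so that
\[
\log|1+w_{\rho'}|-\Re w_{\rho'}=\log\big(|\g'-\g|\log X\big)+O\big(|w_{\rho'}|^2\big).
\]
Finally, $-\log|s_1-\rho|=\log L+O(\ell)$, and by Stirling's formula $\log|\xi'(\rho)/\xi(s_1)|$ differs from $\log|\zeta'(\rho)/\zeta(s_1)|$ by $O(\Delta L)=O(\ell)$. The lemma now follows from \eqref{logzeta}.
\end{proof}

To count the zeros near $t$ we use
\[
H_X(t)=\sum_\g\bigg(\frac{\sin\big(\frac12(\g-t)\log X\big)}{\frac12(\g-t)\log X}\bigg)^2 .
\]

\begin{lem}\label{lem:fejer}
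Let $2\leq X\leq T$, and let $F_X$ be the prime sum of length $X$ with $c_p=\frac{\log p}{\log X}\big(1-\frac{\log p}{\log X}\big)$. Then
\[
H_X(t)=\frac{L}{\log X}-2F_X(t)+O\Big(\min\Big\{1,\frac{\Psi}{\log X}\Big\}\Big).
\]
\end{lem}

\begin{proof}
The explicit formula (see \cite[Theorem 5.12]{IK}), applied to the Fej\'er kernel, gives
\[
H_X(t)=\frac{L}{\log X}-\frac{2}{\log X}\Re\sum_{n\leq X}\frac{\Lambda(n)}{n^{1/2+it}}\Big(1-\frac{\log n}{\log X}\Big)+O\Big(\frac1{\log X}\Big).
\]
Cubes and higher powers of primes contribute $O(1/\log X)$, and squares contribute $O(1)$. On RH we also have $\sum_{p\leq y}p^{-2it}\log p\ll y/T+y^{1/2}L^2$ for $y\leq T$. Estimating trivially for $p\leq L^4$, we deduce that $\sum_{p\leq y}p^{-1-2it}\log p\ll\Psi$. Hence the squares contribute $O(\Psi/\log X)$ as well.
\end{proof}

We apply these lemmas with the lengths $X_j=T^{2^{-j}}$. Let $J$ be the largest integer with $X_J\geq e^{10}$, so that $L/20<2^J\leq L/10$. Put $I_j=(X_{j+1},X_j]$ for $j<J$, and $I_J=[2,X_J]$. We write
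\[
Y_j(t)=\Re\sum_{p\in I_j}\Big(\frac1{p^{1/2+it}}+\frac1{2p^{1+2it}}\Big),\qquad P_j(t)=\sum_{\nu=j}^JY_\nu(t),\qquad\Psi_j=\sum_{p\leq X_j}\frac1p .
\]
Then $\sum_{p\in I_j}1/p\ll1$ and $1\leq\Psi_j=\Psi-j\log2+O(1)$.

Let $\mathcal A_j$ consist of five prime sums of length $X_j$: the three from Lemma~\ref{lem:approx}, the sum $F_{X_j}$, and $\frac1{30}\Re\sum_{p\in I_j}p^{-1/2-it}$. Define
\[
\cT_j=\big\{t\in[T/2,3T]:\ |A(t)|\leq2^{3\nu/4}\ \text{ for all }A\in\mathcal A_\nu\text{ and all }j\leq\nu\leq J\big\}.
\]
These sets increase with $j$, and $\cT_J=[T/2,3T]$ because $X_J$ is bounded. Let $j_0$ be a sufficiently large absolute constant.

\begin{lem}\label{lem:main}
Let $j_0\leq j\leq J$, $\ell=2^j$ and $t\in\cT_j$.
\begin{enumerate}
\item[(a)] For $2\ell\leq y\leq L$ there are at most $3y/2$ ordinates within $y/L$ of $t$.
\item[(b)] If $|\g-t|\leq\ell/L$, then $d_n(\g)\geq n/2$ for $8\ell\leq n\leq\log\g$.
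\item[(c)] If $|\g-t|\leq\ell/L$ and $\rho$ is simple, then
\[
\log\frac{|\zeta'(\rho)|}{L}=P_j(t)+\log W(\g)+O(\ell).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $y\leq2^{J+1}$, choose $\nu$ with $j\leq\nu\leq J$ and $2^\nu<y\leq2^{\nu+1}$. Each ordinate in question contributes at least $\sin^21>0.7$ to $H_{X_\nu}(t)$. By Lemma~\ref{lem:fejer}, $H_{X_\nu}(t)\leq2^\nu+2\cdot2^{3\nu/4}+O(1)\leq1.05y$, and the claim follows. If $y>2^{J+1}$, then $y>L/10$. As $\arg\zeta(\frac12+it)=o(L)$ on RH, the number of ordinates is then $(1/\pi+o(1))y$.

(b) If $d_n(\g)<n/2$, there are more than $n$ ordinates within $(0.51n+\ell)/L\leq0.64n/L$ of $t$. This contradicts (a).

(c) We apply Lemma~\ref{lem:approx} with $X=X_j$, so that the error term is $O(\ell)$. Put $\ell'=\ell\log\g/L$. By (a), the sum over $\g'$ has at most $3\ell$ terms, and so it equals $-\sum_{n<8\ell}\log^+(\ell'/d_n(\g))$. Since $8\ell\leq\log\g$, part (b) gives
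\begin{equation}\label{logW}
\log W(\g)=-\sum_{n<8\ell}\log^+\frac{n}{2d_n(\g)} .
\end{equation}
The two expressions differ by at most $\sum_{n<8\ell}|\log(2\ell'/n)|\ll\ell$.
\end{proof}

\section{Some Preliminary Lemmas}\label{sec:lemmas}

Consider a finite sum $f(t)=\sum c_{a,b}(a/b)^{-it}$ over coprime positive integers $a,b$. Its \emph{height} is the largest $ab$ with $c_{a,b}\neq0$. The height of a product is at most the product of the heights. We also regard $f$ as a random variable, by replacing the numbers $p^{-it}$ with independent variables uniformly distributed on the unit circle. Expectation in this model is denoted by $\E$.

\begin{lem}\label{lem:mean}
Fix $\eta>0$ and a smooth, compactly supported function $\Phi$. If $f$ has height at most $T^{2-\eta}$, then
\[
\frac1T\int\Phi(t/T)f(t)\,dt=\E f\int\Phi(u)\,du+O\big(T^{-1}\E|f|\big).
\]
\end{lem}

\begin{proof}
We have $c_{1,1}=\E f$ and $|c_{a,b}|\leq\E|f|$. If $a\neq b$, then $T|\log(a/b)|\geq T/(2\sqrt{ab})\geq T^{\eta/2}/2$. By the rapid decay of the Fourier transform of $\Phi$, such a term contributes $O(T^{-5}\E|f|)$. There are at most $T^4$ terms.
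\end{proof}

Next we construct a sum of small height that detects the condition $P_j(t)\approx V$. Fix $K\geq1$, and let $j_1\geq j_0$ be sufficiently large in terms of $K$. Fix a smooth function $g\geq0$ supported in $[-\frac12,\frac12]$ with $\int g=1$. Put
\[
N_\nu=\lceil2^{4\nu/5}\rceil\qquad\text{and}\qquad E_\nu(z)=\sum_{0\leq n\leq N_\nu}\frac{z^n}{n!}.
\]
For $j_1\leq j\leq J$ and real $\kappa,V$ with $|\kappa|\leq K$, define
\begin{equation}\label{Q}
Q(t)=\int g(u)\,e^{-(\kappa+iu)V}\prod_{\nu=j}^JE_\nu\big((\kappa+iu)Y_\nu(t)\big)\,du .
\end{equation}
As $Y_\nu$ has height at most $X_\nu^2$, the height of $|Q|^2$ is at most
\begin{equation}\label{height}
\prod_{\nu\geq j}X_\nu^{4N_\nu}\leq T^{62\cdot2^{-j/5}}\leq T^{1/10}.
\end{equation}

\begin{lem}\label{lem:Q}
For $t\in\cT_j$ we have
\[
Q(t)\ll\frac{e^{\kappa(P_j(t)-V)}}{1+|P_j(t)-V|}.
\]
If in addition $|P_j(t)-V|\leq1$, then $|Q(t)|\gg1$.
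\end{lem}

\begin{proof}
For $\nu\geq j$ we have $|Y_\nu(t)|\leq30\cdot2^{3\nu/4}+O(1)$. Hence $|zY_\nu(t)|\leq N_\nu/10$ for $|z|\leq K+2$. When $|w|\leq N_\nu/10$,
\[
|E_\nu(w)e^{-w}-1|\leq e^{N_\nu/10}\sum_{n>N_\nu}(e/10)^n\leq e^{-N_\nu}.
\]
Therefore $\prod_\nu E_\nu(zY_\nu(t))=e^{zP_j(t)}(1+\varepsilon(z))$, where $\varepsilon$ is analytic and $|\varepsilon(z)|\leq\frac1{10}$ for $|z|\leq K+2$. By Cauchy's estimate, $\varepsilon'(z)\ll1$ for $|z|\leq K+1$. With $y=P_j(t)-V$ we have
\[
Q(t)=e^{\kappa y}\int g(u)\big(1+\varepsilon(\kappa+iu)\big)e^{iuy}\,du .
\]
The upper bound follows on integrating by parts. If $|y|\leq1$, the real part of the integral is at least $\cos\frac12-\frac1{10}$.
\end{proof}

\section{Moment Calculations}\label{sec:moments}

\subsection{Moments in the Random Model}

Let $Q$ be as in \eqref{Q}, and set
\[
\mathcal M=\frac{\exp(\kappa^2\Psi_j-2\kappa V)}{\sqrt{\Psi_j}} .
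\]

\begin{prop}\label{prop:model}
There is a constant $D=D(K)$ such that, for every prime sum $A$ of any length and every integer $r\geq0$,
\begin{equation}\label{model upper}
\E\big[|Q|^2A^{2r}\big]\ll(Dr)^r\mathcal M .
\end{equation}
If $V=\kappa\Psi_j$ and $T$ is large in terms of $j$ and $K$, then
\begin{equation}\label{model lower}
\E|Q|^2\gg\mathcal M .
\end{equation}
The implied constants depend only on $K$, and $0^0$ is read as $1$.
\end{prop}

\begin{proof}
Write $z=\kappa+iu$, $z'=\kappa-iu'$, $v=u-u'$ and $w=z+z'=2\kappa+iv$. Then
\begin{equation}\label{Q squared}
|Q|^2=\iint g(u)g(u')e^{-wV}\prod_{\nu=j}^JU_\nu\,du\,du',\qquad U_\nu=E_\nu(zY_\nu)E_\nu(z'Y_\nu).
\end{equation}
Since $\sigma_\nu=\sum_{p\in I_\nu}1/p$ is bounded, Hoeffding's inequality shows that $\E e^{c|Y_\nu|}\ll_c1$ for every $c$. We also have $|E_\nu(y)|\leq e^{|y|}$ and $|E_\nu(y)-e^y|\leq e^{-N_\nu}e^{e|y|}$. It follows that
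\begin{equation}\label{U}
\E|U_\nu|^2\ll1\qquad\text{and}\qquad\E U_\nu=\E e^{wY_\nu}+O(e^{-N_\nu}).
\end{equation}
Let $y_p$ be the contribution of $p$ to $Y_\nu$. For bounded $w$, Taylor's formula gives
\begin{equation}\label{local}
\E e^{wy_p}=e^{w^2/(4p)}\big(1+O(p^{-3/2})\big).
\end{equation}

Suppose that $A$ has length $X$. Let $A^{(\nu)}$ be its part with $p\in I_\nu$, and put $\tau_\nu^2=\sum_{p\in I_\nu}|c_p|^2/p$. Then $\tau_\nu\ll\min\{1,\log X_\nu/\log X\}$, and $\tau_\nu=0$ if $I_\nu$ lies above $X$. Hence $\sum_\nu\tau_\nu\ll1$. For real $\lambda$, the inequality $|e^y-1|\leq|y|e^{|y|}$ and Hoeffding's inequality give
\[
\big(\E|e^{\lambda A^{(\nu)}}-1|^2\big)^{1/2}\ll|\lambda|\tau_\nu\,e^{O(\lambda^2\tau_\nu^2)} .
\]
We combine this with \eqref{U}, \eqref{local} and the Cauchy--Schwarz inequality. As $|e^{w^2\sigma_\nu/4}|\asymp1$, we obtain
\[
\big|\E\big[U_\nu e^{\lambda A^{(\nu)}}\big]\big|\leq\exp\bigg(\frac{\Re w^2}{4}\sigma_\nu+O\Big(e^{-N_\nu}+\sum_{p\in I_\nu}p^{-3/2}+|\lambda|\tau_\nu+\lambda^2\tau_\nu^2\Big)\bigg).
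\]
Different ranges of primes are independent, and the primes above $X_j$ contribute a factor $e^{O(\lambda^2)}$. Since $\Re w^2=4\kappa^2-v^2$, we deduce from \eqref{Q squared} that
\[
\E\big[|Q|^2e^{\lambda A}\big]\ll e^{\kappa^2\Psi_j-2\kappa V+O(\lambda^2)}\iint g(u)g(u')e^{-v^2\Psi_j/4}\,du\,du'\ll\mathcal Me^{O(\lambda^2)} .
\]
Taking $\lambda=0$ gives \eqref{model upper} for $r=0$. For $r\geq1$ we use $A^{2r}\leq(2r)!\,\lambda^{-2r}(e^{\lambda A}+e^{-\lambda A})$ with $\lambda=\sqrt r$.

To prove \eqref{model lower}, put $G(w)=\prod_{p\leq X_j}e^{-w^2/(4p)}\E e^{wy_p}$. By \eqref{local}, this entire function is $O(1)$ for $|w|\leq2K+2$. For real $w$ we have $\E e^{wy_p}\geq1$, so \eqref{local} also gives $G(2\kappa)\gg1$. By \eqref{U},
\[
\prod_{\nu=j}^J\E U_\nu=e^{w^2\Psi_j/4}\big(G(w)+O(e^{-N_j})\big).
\]
When $V=\kappa\Psi_j$ we have $w^2\Psi_j/4-wV=\kappa^2\Psi_j-2\kappa V-v^2\Psi_j/4$. For fixed $j$ we have $\Psi_j\to\infty$, and so \eqref{Q squared} yields
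\[
\E|Q|^2=\mathcal M\Big(2\sqrt\pi\,G(2\kappa)\int g(u)^2\,du+O(e^{-N_j})+o(1)\Big).
\]
As $j\geq j_1$, this proves \eqref{model lower}.
\end{proof}

\subsection{The Exceptional Sets}

Let $j_1\leq j\leq J$. Suppose that $A$ is a prime sum and that $|Q|^2A^{2r}$ has height at most $T^{2-\eta}$. Choose $\Phi\geq0$ with $\Phi\geq1$ on $[\frac12,3]$. Then Lemmas~\ref{lem:mean} and~\ref{lem:Q} and \eqref{model upper} give, for $h>0$,
\begin{equation}\label{basic}
\meas\big\{t\in\cT_j:|P_j(t)-V|\leq1,\ |A(t)|\geq h\big\}\ll T\mathcal M\Big(\frac{Dr}{h^2}\Big)^r .
\end{equation}
Without the condition on $A$, the same argument gives
\begin{equation}\label{plain}
\meas\big\{t\in\cT_j:|P_j(t)-V|\leq1\big\}\ll T\mathcal M .
\end{equation}

We partition $[T/2,3T]$ into the sets $\cE_{j_1}=\cT_{j_1}$ and $\cE_j=\cT_j\setminus\cT_{j-1}$ for $j_1<j\leq J$. We also need to measure the size of a cluster. Fix $0<\eta\leq\frac18$. Let $m(\g)$ be the largest $n\leq\log\g$ with $d_n(\g)\leq\eta n$, and put $m(\g)=0$ if there is none. Let $\cE_{j,m}$ be the set of $t\in\cE_j$ lying within $1/L$ of some $\g\in(T,2T]$ with $m(\g)=m$. By Lemma~\ref{lem:main}(b), it is empty unless $m<8\cdot2^j$.

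\begin{prop}\label{prop:sets}
Let $j_1\leq j\leq J$ and $\ell=2^j$. Let the pair $(\mathcal B,\omega)$ be either
\[
\big(\cE_j,\ \ell^{-\ell/10}\big)\qquad\text{or}\qquad\big(\cE_{j,m},\ \ell\,m^{-(1-\eta)^3m}\big).
\]
Then for all real $V$ and $|\kappa|\leq K$,
\begin{equation}\label{sets local}
\meas\big\{t\in\mathcal B:|P_j(t)-V|\leq1\big\}\ll\omega\,T\,\frac{\exp(\kappa^2\Psi-2\kappa V)}{\sqrt\Psi},
\end{equation}
and for $|k|\leq K-1$,
\begin{equation}\label{sets moment}
\int_{\mathcal B}e^{2kP_j(t)}\,dt\ll\omega\,TL^{k^2}.
\end{equation}
\end{prop}

\begin{proof}
Since $\Psi_j\leq\Psi+O(1)$ and $\Psi\ll j\Psi_j$, we have $\mathcal M\ll\ell\exp(\kappa^2\Psi-2\kappa V)/\sqrt\Psi$.

First take $\mathcal B=\cE_j$. For $j=j_1$ we use \eqref{plain}. If $j>j_1$ and $t\in\cE_j$, then $|A(t)|>(\ell/2)^{3/4}$ for some $A\in\mathcal A_{j-1}$. With $r=\ell/4$, the height of $A^{2r}$ is at most $X_{j-1}^{2r}=T$. By \eqref{height} we may apply \eqref{basic}, and its last factor is $e^{O(\ell)}\ell^{-\ell/8}$. This proves \eqref{sets local} for $\cE_j$.

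Now take $\mathcal B=\cE_{j,m}$. By \eqref{plain} we may assume that $m$ is large in terms of $\eta$ and $K$. Define $X$ by $L/\log X=(1-\eta)m$, so that $2\leq X\leq T$. If $t\in\cE_{j,m}$, then at least $m$ ordinates lie within $2\eta m/L$ of $t$. Each of them has $\frac12|\g-t|\log X\leq2\eta$, and so contributes at least $1-2\eta^2$ to $H_X(t)$. By Lemma~\ref{lem:fejer},
\[
2|F_X(t)|\geq(\eta-2\eta^2)m-O(1)\geq\eta m/2 .
\]
Let $r=\lfloor(1-\eta)^2m\rfloor$, so that $F_X^{2r}$ has height at most $T^{2-2\eta}$. Since $\ell>m/8$ is large, \eqref{height} shows that $|Q|^2$ has height at most $T^\eta$. Thus \eqref{basic} applies with $h=\eta m/4$, and its last factor is $e^{O(m)}m^{-r}\ll m^{-(1-\eta)^3m}$. This proves \eqref{sets local} for $\cE_{j,m}$.

For \eqref{sets moment}, apply \eqref{sets local} to each integer $V$ with $\kappa=k\pm\Psi^{-1/2}$, the sign being that of $V-k\Psi$. The integral is then
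\[
\ll\omega\,T\,\frac{e^{k^2\Psi}}{\sqrt\Psi}\sum_{V\in\mathbb Z}\exp\Big(-\frac{2|V-k\Psi|}{\sqrt\Psi}\Big)\ll\omega\,TL^{k^2}.\qedhere
\]
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}

By dyadic summation it is enough to consider $T<\g\leq2T$. We take $K$ larger than $|k|+2$ and $B+2$, and write $\ell=2^j$ throughout. For any function $f\geq0$ on these ordinates,
\begin{equation}\label{transfer}
\sum_{T<\g\leq2T}f(\g)=\frac L2\sum_{j=j_1}^J\int_{\cE_j}\ \sum_{\substack{T<\g\leq2T\\|\g-t|\leq1/L}}f(\g)\,dt .
\end{equation}
By Lemma~\ref{lem:main}(a), the innermost sum has at most $3\ell$ terms.

\subsection{Theorem \ref{thm:W} and Corollary \ref{cor:full}}

For a simple zero in the innermost sum of \eqref{transfer}, Lemma~\ref{lem:main}(c) gives $|\zeta'(\rho)|/W(\g)=Le^{P_j(t)+O(\ell)}$. By \eqref{sets moment},
\[
\sum_{\substack{T<\g\leq2T\\\rho\ \mathrm{simple}}}\bigg(\frac{|\zeta'(\rho)|}{W(\g)}\bigg)^{2k}\ll TL^{(k+1)^2}\sum_je^{O(\ell)}\ell^{-\ell/10}\ll TL^{(k+1)^2}.
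\]
This is the upper bound in Theorem~\ref{thm:W}.

For Corollary~\ref{cor:full}, apply H\"older's inequality to $W^{-2k}\cdot(|\zeta'|/W)^{-2k}$ with exponents $b/(2k)$ and $q=b/(b-2k)$. This gives the bound $N(T)L^{-2k+qk^2}$, and $qk^2=k^2+2k^3/(b-2k)$. The last assertion follows from the case $k=1$ by partial summation.

\subsection{Theorem \ref{thm:moments}}

For $k\geq0$ the upper bound follows from the one just proved, since $W\leq1$. Let $k<0$ and put $a=2|k|(1-\theta)$, so that $a<1$. Choose $\eta$ with $(1-\eta)^4>a$.

Suppose that $t\in\cE_j$, that $\g\in\G(\delta,\theta)$ lies within $1/L$ of $t$, and that $m(\g)=m$. In \eqref{logW} we use $d_n(\g)\geq\delta n^\theta$ for $n\leq m$, and $d_n(\g)>\eta n$ for $n>m$. This gives
\begin{equation}\label{W bound}
0\leq-\log W(\g)\leq(1-\theta)m\log m+O(\ell).
\end{equation}
By Lemma~\ref{lem:main}(c), we therefore have $|\zeta'(\rho)|^{2k}\leq L^{2k}e^{2kP_j(t)}m^{am}e^{O(\ell)}$.

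As $\cE_{j,m}\subset\cE_j$, the estimate \eqref{sets moment} holds for $\cE_{j,m}$ with either value of $\omega$. It therefore holds with the weighted geometric mean of the two, which is at most $\ell^{1-\eta\ell/10}m^{-(1-\eta)^4m}$. Now \eqref{transfer} gives
\[
\sum_{\substack{T<\g\leq2T\\\g\in\G(\delta,\theta)}}|\zeta'(\rho)|^{2k}\ll TL^{(k+1)^2}\sum_je^{O(\ell)}\ell^{-\eta\ell/10}\sum_{0\leq m<8\ell}m^{(a-(1-\eta)^4)m}\ll TL^{(k+1)^2}.
\]

\subsection{Theorem \ref{thm:local} and Corollary \ref{cor:tail}}

Let $Z(\g)$ denote either $\log(|\zeta'(\rho)|/(W(\g)L))$ on the simple zeros, or $\log(|\zeta'(\rho)|/L)$ on $\G(\delta,1)$. In both cases $Z(\g)=P_j(t)+O(\ell)$ in \eqref{transfer}, by Lemma~\ref{lem:main}(c) and by \eqref{W bound} with $\theta=1$. We apply \eqref{sets local} to $O(\ell)$ values of the form $V+O(\ell)$, which costs a factor $e^{O(\ell)}$, and then sum over $j$. Thus, for all real $V$ and $|\kappa|\leq K$,
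\begin{equation}\label{Z local}
\#\big\{T<\g\leq2T:|Z(\g)-V|\leq1\big\}\ll N(T)\frac{\exp(\kappa^2\Psi-2\kappa V)}{\sqrt\Psi}.
\end{equation}
The upper bound in Theorem~\ref{thm:local} follows on taking $\kappa=V/\Psi$.

If $|\zeta'(\rho)|\geq e^VL$, then $\rho$ is simple and the first choice of $Z(\g)$ is at least $V$. We sum \eqref{Z local} over the values $V,V+1,V+2,\dots$, keeping $\kappa=V/\Psi+\Psi^{-1/2}$ fixed. This gives the bound
\begin{equation}\label{tail}
N(T)\frac{e^{-V^2/\Psi}}{\kappa\sqrt\Psi}=N(T)\frac{e^{-V^2/\Psi}}{1+V/\sqrt\Psi},
\end{equation}
which has the same order as the right-hand side in Corollary~\ref{cor:tail}.

\subsection{The Density of the Family}

\begin{prop}\label{prop:density}
For each $\varepsilon>0$, the ordinates with $d_1(\g)\geq\varepsilon$ and $\g\notin\G(\delta,1)$ have upper density tending to $0$ with $\delta$. Hence $\G(\delta,1)$ has lower density greater than $13/20$ for small $\delta$, and under $\mathscr H_\alpha$ its lower density tends to $1$ as $\delta\to0$.
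\end{prop}

\begin{proof}
Fix $\nu\geq j_1$ and let $\delta\leq\min\{\frac12,\varepsilon2^{-\nu-3}\}$. By Lemma~\ref{lem:main}(b), an ordinate with $d_1(\g)\geq\varepsilon$ that lies within $1/L$ of $\cT_\nu$ belongs to $\G(\delta,1)$. By \eqref{transfer} and by \eqref{sets moment} with $k=0$, the number of exceptions in $(T,2T]$ is $\ll N(T)\sum_{j>\nu}\ell^{1-\ell/10}$. This proves the first claim.

Lamzouri~\cite[Theorem 1.1]{Lam} has shown that, for some $c>0$, at least $(0.6552+o(1))N(T)$ of the ordinates up to $T$ are further than $c/\log T$ from both of their neighbours. This gives the second claim, and the third is immediate from the first.
\end{proof}

\section{Proof of the Lower Bounds}\label{sec:lower}

All the lower bounds come from the following proposition.

\begin{prop}\label{prop:lower}
There is an absolute constant $\delta_0>0$ with the following property. For every $B\geq1$ there is a $C=C(B)$ such that, when $|V|\leq B\Psi$, there are
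\[
\gg N(T)\,e^{-V^2/\Psi}/\sqrt\Psi
\]
ordinates $\g\in\G(\delta_0,1)\cap(T,2T]$ with $W(\g)\geq\delta_0$ and $\big|\log(|\zeta'(\rho)|/L)-V\big|\leq C$.
\end{prop}

\subsection{A Weighted Measure}

Let $K=B+1$. Fix $j\geq j_1$, sufficiently large in terms of $K$, and form $Q$ with $\kappa=V/\Psi_j$. Until Section~\ref{sec:complete}, implied constants do not depend on $j$. Take a nonzero smooth function $\Phi\geq0$ supported in $[1.1,1.9]$, and let $\mu$ be the probability measure proportional to $\Phi(t/T)|Q(t)|^2\,dt$. By Lemma~\ref{lem:mean} and Proposition~\ref{prop:model},
\begin{equation}\label{mass}
\int\Phi(t/T)|Q(t)|^2\,dt\asymp T\mathcal M .
\end{equation}

Let $A$ be a prime sum of length $X\leq T^{9/10}$. By \eqref{height}, Lemma~\ref{lem:mean} applies to $|Q|^2A$ and $|Q|^2A^2$. In particular $\int A^2\,d\mu\ll1$. When $X\geq X_j$ we can say more. The part of $A$ with $p\leq X_j$ is $\log X_j/\log X$ times a prime sum of length $X_j$. In the random model, the remaining part has mean $0$ and is independent of the first part and of $Q$. Hence \eqref{model upper} gives
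\begin{equation}\label{A moments}
\int A\,d\mu\ll\frac{\log X_j}{\log X},\qquad
\int A^2\,d\mu\leq\frac12\sum_{p\leq X}\frac{|c_p|^2}{p}+O\bigg(\Big(\frac{\log X_j}{\log X}\Big)^2\bigg).
\end{equation}

Thus for $A\in\mathcal A_\nu$ with $\nu\geq j_0$ we have $\int A^2\,d\mu\leq c+O(\min\{1,4^{\nu-j}\})$, where $c$ is absolute. By Chebyshev's inequality,
\begin{equation}\label{good}
\mu\{t\notin\cT_{j_0}\}\leq5c\sum_{\nu\geq j_0}2^{-3\nu/2}+O(2^{-3j/2})\leq\frac1{100}.
\end{equation}
Note that the required size of $j_0$ does not depend on $K$.

Next, let $n$ be an integer. On the set of $t\in\cT_j$ with $|P_j(t)-V-n|\leq1$, Lemma~\ref{lem:Q} gives $|Q(t)|^2\ll e^{2\kappa n}/(1+n^2)$. By \eqref{plain}, this set has Lebesgue measure $O(T\mathcal Me^{-2\kappa n})$. Its $\mu$-measure is therefore $O(1/(1+n^2))$, and for a suitable $C_1=C_1(K)$,
\begin{equation}\label{near V}
\mu\big\{t\in\cT_j:|P_j(t)-V|>C_1\big\}\leq\frac1{100}.
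\end{equation}

\subsection{Isolated Zeros}

Put $\lambda=\frac9{10}$ and $X=T^\lambda$. Let $h(x)=\lambda\big(\frac{\sin\pi\lambda x}{\pi\lambda x}\big)^2$, so that $\int h=1$ and $\int h^2=2\lambda/3=0.6$. For a given $t$ write $x_\g=(\g-t)L/(2\pi)$, and set
\[
H(t,y)=\sum_\g h(x_\g-y)=\lambda H_X(t+2\pi y/L).
\]
Suppose that $|y|\leq L^3$ and $t$ is in the support of $\mu$. By Lemma~\ref{lem:fejer}, $H(t,y)=1-2\lambda F_X(t+2\pi y/L)+o(1)$. The shifted sum is a prime sum of length $X$ in $t$, and its coefficients satisfy
\[
\sum_p\frac{|c_p|^2}{p}=\int_0^1\alpha(1-\alpha)^2\,d\alpha+o(1)=\frac1{12}+o(1).
\]
Since $1+\lambda^2/6=1.135$, it follows from \eqref{A moments} that
\begin{equation}\label{H moments}
\int H(t,y)\,d\mu(t)=1+O(2^{-j}),\qquad\int H(t,y)^2\,d\mu(t)\leq1.135+O(2^{-j}).
\end{equation}

We average over $y$ against $\phi_R(y)=R/(\pi(R^2+y^2))$. If the absolute constants $R$ and $\delta_1\in(0,1)$ are respectively large and small enough, then for all $x,x'$ with $|x-x'|\leq\delta_1$,
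\begin{equation}\label{kernel}
\int\phi_R(y)h(x-y)\,dy\leq1.001\,\phi_R(x),\qquad\int\phi_R(y)h(x-y)h(x'-y)\,dy\geq0.599\,\phi_R(x).
\end{equation}
Indeed, $\phi_R(y)=(1+O(R^{-1/2}))\phi_R(x)$ for $|y-x|\leq\sqrt R$. This gives the second inequality, and it handles the same range in the first. For $|u|>\sqrt R$ we have $h(u)\ll R^{-1/2}\phi_{\sqrt R}(u)$, and $\phi_R*\phi_{\sqrt R}=\phi_{R+\sqrt R}\leq2\phi_R$. This handles the remaining range.

Call $\g$ \emph{isolated} if it is simple and no other ordinate lies within $2\pi\delta_1/L$ of it. Let $S(t)=\sum_\g\phi_R(x_\g)$, and let $S_0(t)$ be the part of this sum over isolated $\g$. In the expansion of $H(t,y)^2$ we keep the diagonal terms, and one further term for each zero that is not isolated. Then \eqref{kernel} gives
\[
\int\phi_R(y)H(t,y)\,dy\leq1.001\,S(t),\qquad\int\phi_R(y)H(t,y)^2\,dy\geq0.599\big(2S(t)-S_0(t)\big).
\]
Consequently
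\[
S_0(t)\geq S_1(t):=\int\phi_R(y)\bigg(\frac{2H(t,y)}{1.001}-\frac{H(t,y)^2}{0.599}\bigg)dy .
\]
The range $|y|>L^3$ contributes $o(1)$, because $H(t,y)\ll\log(T+|y|)$. Since $2/1.001-1.135/0.599>0.103$ and $j$ is large, \eqref{H moments} shows that $\int S_1\,d\mu\geq\frac1{10}$. On the other hand, the expression in brackets never exceeds $1$, so $S_1\leq1$. We conclude that
\begin{equation}\label{isolated}
\mu\big\{t:S_0(t)\geq\tfrac1{20}\big\}\geq\tfrac1{20}.
\end{equation}

\subsection{Completing the Proofs}\label{sec:complete}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\mathcal S$ be the set of $t\in\cT_{j_0}\cap[1.1T,1.9T]$ with $S_0(t)\geq\frac1{20}$ and $|P_j(t)-V|\leq C_1$. By \eqref{good}, \eqref{near V} and \eqref{isolated}, we have $\mu(\mathcal S)\geq\frac3{100}$. By Lemma~\ref{lem:Q}, $Q$ is bounded on $\mathcal S$. Since $j$ is fixed, \eqref{mass} gives
\begin{equation}\label{S measure}
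\meas\mathcal S\gg T\mathcal M=T\,\frac{e^{-V^2/\Psi_j}}{\sqrt{\Psi_j}}\gg T\,\frac{e^{-V^2/\Psi}}{\sqrt\Psi}.
\end{equation}

Let $t\in\mathcal S$, and let $j_2>j_0$. By Lemma~\ref{lem:main}(a), the ordinates with $2^{j_2}/L<|\g-t|\leq1$ contribute $O(R2^{-j_2})$ to $S(t)$, with an absolute constant. Those with $|\g-t|>1$ contribute $O(R/L)$. We can therefore choose an absolute constant $j_2$ such that some isolated $\g$ lies within $2^{j_2}/L$ of $t$. We may assume that $j\geq j_2$.

For this $\g$ we have $d_n(\g)\geq\delta_1$ for every $n$. As $t\in\cT_{j_2}$, Lemma~\ref{lem:main}(b) also gives $d_n(\g)\geq n/2$ for $2^{j_2+3}\leq n\leq\log\g$. Hence $\g\in\G(\delta_0,1)$ and $W(\g)\geq\delta_0$ for a suitable absolute constant $\delta_0$. As $t\in\cT_j$, Lemma~\ref{lem:main}(c) then gives
\[
\log\frac{|\zeta'(\rho)|}{L}=P_j(t)+O(2^j)=V+O_B(1).
\]
Each $\g$ arises in this way from a set of $t$ of measure $O(1/L)$. The proposition now follows from \eqref{S measure}.
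\end{proof}

Since $\G(\delta_0,1)\subset\G(\delta,\theta)$ for $\delta\leq\delta_0$, the proposition contains the lower bound in Theorem~\ref{thm:local}.

For Theorems~\ref{thm:moments} and~\ref{thm:W}, take $B=|k|+1$. Apply the proposition to $\gg\sqrt\Psi$ values of $V$ that are spaced $2C+1$ apart and satisfy $|V-k\Psi|\leq\sqrt\Psi$. The resulting sets of zeros are disjoint, and $W(\g)\asymp1$ on them. Each set contributes
\[
\gg N(T)L^{2k}\,\frac{e^{2kV-V^2/\Psi}}{\sqrt\Psi}\gg\frac{TL^{(k+1)^2}}{\sqrt\Psi}
\]
to either sum, which proves the two lower bounds.

Finally, for Corollary~\ref{cor:tail}, let $\kappa=V/\Psi+\Psi^{-1/2}$ as before. Apply the proposition, with $B+1$ in place of $B$, to the values $V+C+n(2C+1)$ for integers $0\leq n\leq1/\kappa$. Each gives $\gg N(T)e^{-V^2/\Psi}/\sqrt\Psi$ new zeros with $|\zeta'(\rho)|\geq e^VL$, and the total has the order of \eqref{tail}. \qed

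\section*{Final Comments}

The restriction $2k(1-\theta)>-1$ in Theorem~\ref{thm:moments} has a single source. A cluster of $m$ zeros allowed by $\G(\delta,\theta)$ can reduce $|\zeta'(\rho)|$ by a factor of about $m^{(1-\theta)m}$, whereas Proposition~\ref{prop:sets} bounds the frequency of such clusters by $m^{-(1-o(1))m}$. Random matrix theory predicts a frequency as small as $e^{-cm^2}$. We therefore expect the theorem to hold for every real $k$ already when $\theta=0$, but we have not proved this.

\end{document}
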